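\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{duflo}{Duflo's theorem}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Duf}{Duf}

\begin{document}
\title{The denominators of Wheeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wheeling Theorem is known over the rational numbers. We prove it for Jacobi diagrams with integral coefficients, torsion included, once the term of order $k$ is allowed the Minkowski number $M(k)$ as a denominator. In particular Wheeling holds for diagrams with at most $N$ legs whenever $(N+1)!$ is invertible, and this range is optimal. We then show that on an actual Lie algebra every odd denominator cancels. For any Lie algebra that is free of finite rank over $\Z[1/2]$, or over any integrally closed domain of characteristic zero containing $1/2$, the Duflo map is an isomorphism from the invariant polynomials onto the centre of the enveloping algebra. Examples show that none of the three conditions on the ring can simply be dropped.
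\end{abstract}
\maketitle

\section{Introduction and Outline}

The subject of this paper is the Wheeling map
\[
\Phi=\chi\circ\partial_\Omega:\B\to\A
\]
from symmetric Jacobi diagrams to ordered Jacobi diagrams. That $\Phi$ is an isomorphism of $\Q$-algebras was conjectured in \cite{BGRT} and proved in \cite{BLT}. Kricker \cite{Kr,Kr2} gave a combinatorial proof, deducing it from a statement in a non-commutative Weil complex modelled on \cite{AM05}.

The two algebras are defined by relations with integer coefficients, but $\Phi$ involves both an average and the Bernoulli numbers. We ask how much division the theorem really requires. There are two answers, one for diagrams and one for the Lie algebras in which diagrams are evaluated, and they are very different.

\subsection{Wheeling for integral diagrams}
For a commutative ring $R$, let $\B_R$ and $\A_R$ be the $R$-modules with the usual generators and relations. The \textbf{Minkowski numbers} are
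\[
M(k)=\prod_{p\text{ prime}}p^{\sum_{i\ge0}\lfloor k/(p^i(p-1))\rfloor}=1,\ 2,\ 24,\ 48,\ 5760,\ \ldots\qquad(k=0,1,2,\ldots).
\]
They define a ring
\[
\M=\bigoplus_{k\ge0}\Z\,\frac{\hbar^k}{M(k)}\subset\Q[\hbar].
\]
Write $\B_\hbar=\B_\M$, and write $\A_\hbar$ for the $\M$-module of ordered Jacobi diagrams in which the STU relation reads $T-U=\hbar S$. A term of $\Phi$ which lowers the number of legs by $k$ is said to have \textbf{order} $k$, and is given the factor $\hbar^k$.

\begin{thm}[Integral Wheeling]\label{main1}\
\begin{enumerate}
\item The Wheeling map is defined over $\M$, and $\Phi:\B_\hbar\to\A_\hbar$ is an isomorphism of $\M$-algebras.
\item Suppose $(N+1)!$ is invertible in $R$. Then $\Phi$ is defined on diagrams with at most $N$ legs, with values in $\A_R$, and
\[
\Phi(v\sqcup w)=\Phi(v)\#\Phi(w)\ \in\A_R
\]
whenever $v$ and $w$ have at most $N$ legs between them.
\item For $N\geq2$, every prime $p\le N+1$ is needed in (2). For odd $p$, the denominator $p^r$ occurs in order $r(p-1)$, for every $r$.
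\end{enumerate}
\end{thm}

The map $\M\to\Q$, $\hbar\mapsto1$, turns (1) into the usual Wheeling Theorem. The rational theorem cannot see torsion, whereas (1) is an identity in the integral modules themselves. So it remains true after any base change, for instance to a ring of positive characteristic.

\subsection{Wheeling for Lie algebras}
On evaluation in a metrized Lie algebra, $\Phi$ becomes the Duflo map
\[
\Duf=\beta\circ j(\partial):S(\g)^\g\to Z(U\g),\qquad
j(X)=\det{}^{1/2}\frac{\sinh(\ad X/2)}{\ad X/2},
\]
where $\beta$ is symmetrization. In characteristic zero this map is an algebra isomorphism for every finite-dimensional $\g$, metrized or not \cite{Du}. In view of Theorem \ref{main1}(3), one would expect every prime to appear in its denominators. No odd prime does.

\begin{thm}[The Duflo map is integral]\label{main2}
Let $R$ be an integrally closed domain of characteristic zero, and let $\g$ be a Lie algebra over $R$ which is free of finite rank.
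\begin{enumerate}
\item Suppose that $1/2\in R$, or more generally that $[\g,\g]\subset2\g$, or else that $\g$ is nilpotent. Then the Duflo map over the fraction field restricts to an isomorphism of $R$-algebras
\[
S(\g)^\g\xrightarrow{\ \cong\ }Z(U\g).
\]
\item For arbitrary $\g$ and $v\in S^n(\g)^\g$, the coefficient in $\Duf(v)$ of an ordered monomial of degree $n-k$ lies in $2^{-k}R$.
\end{enumerate}
\end{thm}

No metric is assumed, and there is no restriction on the degree or the rank. For a nilpotent Lie ring over $\Z$, the theorem says that the average of an invariant polynomial over all orderings has integer coefficients. Reducing modulo $p$ gives the following.

\begin{cor}\label{modp}
Let $\g$ be a Lie ring, free of finite rank over $\Z$, and let $F$ be a field of any odd characteristic. The Duflo map induces an injective algebra homomorphism $S(\g)^\g\otimes F\to Z(U\g_F)$ which preserves principal symbols.
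\end{cor}

Section \ref{sharp} shows that Theorem \ref{main2} is sharp.
\begin{itemize}
\item The bound $2^{-k}$ is attained for every $k$. Over $\Z$ an invariant polynomial may fail to be the symbol of any central element.
\item The isomorphism fails over fields of positive characteristic.
\item Integrality fails over some torsion-free rings which contain $1/2$.
\end{itemize}

One question about diagrams is left open. For odd $p$, Theorem \ref{main1}(3) shows that the $p$-part of $M(k)$ is optimal when $k<p(p-1)$. In higher orders $\M$ is larger than the ring needed to write $\Phi$ down. Over that smaller ring $\Phi$ is multiplicative modulo torsion, by the rational theorem. We have not been able to decide whether it is multiplicative exactly.

\subsection{A sketch of the two proofs}
For Theorem \ref{main1}, we pass from the product of $\B$ to the product of $\A$ by a sequence of sweeping moves. The $k$th move is the exponential of $\hbar^k/M(k)$ times an integral operator, and $\hbar^k/M(k)$ has divided powers in $\M$. So each move changes a diagram by an integral combination of AS and IHX relations. The wheels which the moves generate can be computed over $\Q$, because this computation takes place in a free module, before anything is glued to $v$ and $w$.

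For Theorem \ref{main2}, we never look at the formula for $\Duf(v)$. We use instead the scalar by which it acts on induced modules. These modules contain lattices. If $\Duf(v)$ had a denominator, the lattices would produce a non-zero polynomial over an algebraically closed field which vanishes at every point.

\subsection{Earlier work}
The closest work on denominators is that of Alekseev, Podkopaeva and \v{S}evera \cite{APS}. They use Galois theory to construct $p$-adic associators whose denominators are bounded by exactly the $p$-parts of the $M(k)$. They deduce a bound for the Kontsevich integral which improves that of Le \cite{Le}. Thus the numbers $M(k)$ are not new to the subject. Their bounds concern lattices in rational vector spaces, and they do not treat Wheeling or torsion. Our proof uses no associator.

Deforming the Campbell--Hausdorff series by conjugations is the method of Kashiwara and Vergne \cite{KV}. Alekseev and Torossian \cite{AT09} observed that in the metrized case any such deformation automatically has the right Jacobian, and this is what allows us to choose an integral one. Solving for the conjugations degree by degree, with $p$-adic estimates, was done by Boyarchenko and Sabitova \cite{BS}.

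For reductive $\g$, the centre in positive characteristic is understood through the Harish-Chandra isomorphism. See \cite{Ve}, and \cite{Shi} for a recent treatment over general rings. For arbitrary $\g$, the formula for $\Duf(v)$ gives integrality only at primes $p>\deg v+1$. We know of no earlier result that is uniform in $v$. The description of $\Duf$ by induced modules is Duflo's. Polarizations have been carried to large characteristic in \cite{MST}, and to affinoid enveloping algebras in \cite{Jo}.

\section{$\A$, $\B$ and the Wheeling map over $\M$}\label{spaces}

Our conventions for Jacobi diagrams are those of \cite{Kr}. In particular, components without legs are allowed, and a diagram in which an edge joins a vertex to itself is zero.

\subsection{The ring $\M$}
Put $c_k=\hbar^k/M(k)$.

\begin{lem}\label{mink}
We have $M(k)M(l)\mid M(k+l)$ and $(k+1)!\mid M(k)$. If $k\ge1$, then $c_k^r/r!\in\M$ for every $r$.
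\end{lem}
\begin{proof}
Let $q=\lfloor k/(p-1)\rfloor$, so that $v_p(M(k))=q+v_p(q!)$. The first claim follows from the superadditivity of the integer part. The second follows from Legendre's bound $v_p(n!)\le(n-1)/(p-1)$, valid for $n\geq1$.

For the third we need $r!\,M(k)^r\mid M(kr)$. If $q\ge1$, then $(qr)!/(q!^r\,r!)$ is an integer, so
\[
v_p(M(kr))\ge qr+v_p((qr)!)\ge r\,v_p(M(k))+v_p(r!).
\]
If $q=0$, use $v_p(r!)\le\lfloor kr/(p-1)\rfloor$.
\end{proof}

Set $Z(X_1,\ldots,X_r)=\hbar^{-1}\log(e^{\hbar X_1}\cdots e^{\hbar X_r})$, and abbreviate $Z(X,Y)$ to $Z$.

\begin{lem}\label{bch}
The part of $Z(X_1,\ldots,X_r)$ of degree $k+1$ is $c_k$ times a Lie polynomial with integer coefficients.
\end{lem}
\begin{proof}
The coefficient of an associative word of length $k+1$ is a sum of terms $\pm\hbar^k/(m\,a_1!\cdots a_s!)$, with $a_i\ge1$, $\sum a_i=k+1$ and $1\le m\le s$. Such a denominator has $p$-adic valuation at most
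\[
\frac{s-1}{p-1}+\sum_i\frac{a_i-1}{p-1}=\frac{k}{p-1},
\]
so it divides $M(k)$. The lemma follows because the free Lie ring is a direct summand of the free associative ring.
\end{proof}

\subsection{Gluing trees and wheels to legs}
We'll use two kinds of symbol.
\begin{itemize}
\item For a Lie polynomial $a$ there is a symbol $\xi(a)$, linear in $a$. It stands for the rooted tree $a$, with its root as a leg.
\item For a word $z_1\cdots z_r$ with $r\geq 1$ there is a symbol $\tr(z_1\cdots z_r)$. It stands for the wheel which represents $\tr(\ad z_1\cdots\ad z_r)$. It is cyclically invariant, it is multiplied by $(-1)^r$ when the word is reversed, and it is zero when $r=1$.
\end{itemize}

For a finite set $I$, let $\PP_I$ be the abelian group spanned by the commutative products of these symbols in which each letter $z_i$, $i\in I$, occurs exactly once. This group is \textbf{free}. Indeed, the multilinear parts of a free Lie ring are free, reversal acts freely on the cyclic orders of three or more letters, and for two letters the reversal relation is vacuous. So an identity in $\PP_I\otimes\M$ may be checked over $\Q[\hbar]$.

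A \textbf{function} is a formal power series over $\Q[\hbar]$ in the same symbols, built from two letters $X$ and $Y$. Given a decomposition $I=I_x\sqcup I_y$, substitute
\[
X=\sum_{i\in I_x}\epsilon_iz_i,\qquad Y=\sum_{i\in I_y}\epsilon_iz_i,
\]
where the $\epsilon_i$ commute and $\epsilon_i^2=0$. The \textbf{polarization} $f_I$ of a function $f$ is the coefficient of $\prod_{i\in I}\epsilon_i$. Lie series are polarized in the same way.

\begin{defn}
A function $f$ is \textbf{integral} if $f_I\in\PP_I\otimes\M$ for all $I=I_x\sqcup I_y$. Let $f$ be integral and let $v,w$ be symmetric Jacobi diagrams. Take $I_x$ to be the set of legs of $v$ and $I_y$ the set of legs of $w$. Define
\[
\langle v,w;f\rangle\in\B_\hbar
\]
by gluing each letter of $f_I$ to the corresponding leg.
\end{defn}

The relations in $\PP_I$ follow from AS and IHX, so this is a well-defined bilinear operation on $\B_\hbar$. For example,
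\[
\langle v,w;e^{\xi(X+Y)}\rangle=v\sqcup w.
\]
If $f$ involves only $X$, we write $\langle v;f\rangle$.

Polarization obeys three rules, in which $\pi$ runs over the set partitions of $I$:
\begin{equation}\label{rules}
(fg)_I=\sum_{S\subset I}f_S\,g_{I\setminus S},\qquad
(e^f)_I=\sum_\pi\prod_{S\in\pi}f_S,\qquad
h(a)_I=\sum_\pi h_\pi(a_S:S\in\pi).
\end{equation}
In the second rule $f$ has no constant term. In the third, $h$ is a function of one letter and $a$ is a Lie series. No denominators appear, so these operations preserve integrality, provided that the $a_S$ have coefficients in $\M$.

\subsection{The wheels}
With $\hbar$ inserted, the Wheels element corresponds to the function
\[
j(X)=\exp\sum_{m\ge1}\frac{B_{2m}}{4m\,(2m)!}\,\hbar^{2m}\tr(X^{2m}),
\]
where the $B_{2m}$ are the Bernoulli numbers.

\begin{lem}\label{jint}
The functions $j(X)^{\pm1}$, $j(Z)^{\pm1}$ and $e^{\xi(Z)}$ are integral.
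\end{lem}
\begin{proof}
For $m\ge2$, each unoriented cyclic order occurs $4m$ times in the polarization of $\tr(X^{2m})$. Its coefficient in the polarization of $\log j(X)$ is therefore $\hbar^{2m}B_{2m}/(2m)!$. This lies in $\M$, because $\hbar x/(e^{\hbar x}-1)$ is the inverse of $\sum_k\hbar^kx^k/(k+1)!\in\M[[x]]$. For $m=1$ the coefficient is $\hbar^2/24=c_2$. Now apply (\ref{rules}) and Lemma \ref{bch}.
\end{proof}

We can thus define
\[
\partial_\Omega^{\pm1}v=\langle v;j(X)^{\pm1}e^{\xi(X)}\rangle .
\]
Over $\Q$, the map $\partial_\Omega$ is the usual operation of gluing all the legs of $\Omega$ to some of the legs of $v$. Let $f$ be an integral function, and let $g$ be an integral function involving only wheels. The rules (\ref{rules}) show that $\partial_\Omega^{\pm1}$ are mutually inverse and that
\begin{align}
\langle\partial_\Omega v,\partial_\Omega w;f\rangle&=\langle v,w;j(X)j(Y)f\rangle,\label{wheelin}\\
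\partial_\Omega^{-1}\langle v,w;g\,e^{\xi(Z)}\rangle&=\langle v,w;g\,j(Z)^{-1}e^{\xi(Z)}\rangle.\label{wheelout}
\end{align}

\subsection{The averaging map}
\begin{prop}\label{pbw}
The averaging map is defined over $\M$ and gives an isomorphism of modules $\chi:\B_\hbar\to\A_\hbar$. It satisfies
\begin{equation}\label{gutt}
\chi^{-1}(\chi v\,\#\,\chi w)=\langle v,w;e^{\xi(Z)}\rangle .
\end{equation}
\end{prop}
\begin{proof}
Take the free Lie algebra over $\M$ on letters $z_i$, $i\in I$. Let $\mathcal S_I$ be the multilinear part of its symmetric algebra. Let $\mathcal U_I$ be the multilinear part of its enveloping algebra, formed with the relation $ab-ba=\hbar[a,b]$. By the Poincar\'e--Birkhoff--Witt theorem both are free $\M$-modules, with bases given by the products of elements of a basis of the Lie algebra.

Over $\Q[\hbar]$, symmetrization $\beta:\mathcal S_I\to\mathcal U_I$ is an isomorphism. Since $\beta(e^{\xi(a)})=e^a$, the element $\beta^{-1}(a_1\cdots a_r)$ is the coefficient of $\epsilon_1\cdots\epsilon_r$ in
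\[
\exp\xi\big(Z(\epsilon_1a_1,\ldots,\epsilon_ra_r)\big).
\]
By Lemma \ref{bch}, $\beta^{-1}$ is defined over $\M$. It is unitriangular with respect to the number of factors, so $\beta$ is defined over $\M$ too. Both maps commute with the substitution of Lie monomials for letters.

The relations in $\mathcal S_I$ and $\mathcal U_I$ are instances of AS, IHX and STU. Hence their elements can be glued to a diagram whose set of legs is $I$, giving elements of $\B_\hbar$ and $\A_\hbar$ respectively. Define $\chi$ by gluing on $\beta(\prod_i\xi(z_i))$. Define a map in the other direction by gluing $\beta^{-1}(z_1\cdots z_n)$ to an ordered diagram. Compatibility with substitution shows that the second map respects STU, and that the two maps are mutually inverse. Finally, (\ref{gutt}) is the polarization of the identity $e^Xe^Y=e^Z$ in the enveloping algebra.
\end{proof}

\section{Integral Wheeling}

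\subsection{The statement to be proved}
Put $J=j(X)j(Y)j(Z)^{-1}$. This function is integral by Lemma \ref{jint}.

\begin{thm}[The key identity]\label{key}
For all $v,w\in\B_\hbar$,
\[
\langle v,w;J\,e^{\xi(Z)}\rangle=\langle v,w;e^{\xi(X+Y)}\rangle\ \in\B_\hbar.
\]
\end{thm}

\subsection{How Theorem \ref{key} implies Theorem \ref{main1}(1) and (2)}
By Section \ref{spaces}, $\Phi=\chi\circ\partial_\Omega$ is an isomorphism of $\M$-modules. Applying (\ref{gutt}), (\ref{wheelin}) and (\ref{wheelout}) in turn gives
\[
\Phi^{-1}(\Phi v\,\#\,\Phi w)=\langle v,w;J\,e^{\xi(Z)}\rangle .
\]
By Theorem \ref{key} this equals $v\sqcup w$, which proves (1).

For (2), give weight one to $\hbar$ and to each leg. All the relations are homogeneous, and $\Phi$ preserves weight. The generators and relations in weights at most $N$ involve only the $c_k$ with $k\le N$. The prime factors of these $M(k)$ are at most $N+1$. So setting $\hbar=1$ maps the part of $\A_\hbar$ of weight at most $N$ to $\A_R$, and carries the identity in (1) to the identity in (2). \qed

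Part (3) is proved in Section \ref{sharpdiag}.

\section{The proof of the key identity}

\subsection{Sweeping operators}
A \textbf{tangential derivation} $u$ is given by
\[
u(X)=[X,a],\qquad u(Y)=[Y,b],
\]
for Lie series $a,b$. It acts on functions as a derivation. Let $\partial_Xa$ be the associative series for which the derivative of $a$ with respect to $X$, in the direction $z$, is $\ad(\partial_Xa)z$. Define $\partial_Yb$ similarly, and set
\[
\dv u=\tr(X\,\partial_Xa+Y\,\partial_Yb),\qquad D_uf=u(f)+(\dv u)f .
\]

\begin{lem}\label{sweep}
Let $a$ and $b$ be Lie polynomials with integer coefficients, and let $f$ be an integral function. Then $D_uf$ is integral, and $\langle v,w;D_uf\rangle=0$ in $\B_\hbar$.
\end{lem}
\begin{proof}
By linearity and symmetry we may take $b=0$. For $i\in S$, write $a_S=\ad(\partial_ia_S)z_i$. Then
\[
(D_uf)_I=\sum_{\emptyset\neq S\subset I}\Big(\sum_{i\in I_x\setminus S}f_{I\setminus S}\big|_{z_i\mapsto[z_i,a_S]}\ +\sum_{i\in I_x\cap S}\tr(z_i\,\partial_ia_S)\,f_{I\setminus S}\Big),
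\]
which shows that $D_uf$ is integral.

Fix $S$. Glue $a_S$ and $f_{I\setminus S}$ to $v\sqcup w$, leaving the root of $a_S$ loose. The summand indexed by $i$ is obtained by attaching this loose end, at a new vertex, to the edge of $v$ which ends at the leg $i$. If $i\notin S$, this replaces $z_i$ by $[z_i,a_S]$. If $i\in S$, it closes the path in $a_S$ from $z_i$ to the root into the wheel $\tr(z_i\,\partial_ia_S)$.

So the expression in brackets is the sum of the attachments at all the legs of $v$. To see that it vanishes, add up one IHX relation for each trivalent vertex of $v$. Each internal edge receives two attachments, which cancel by AS, and the attachments at the legs remain. For a component of $v$ without trivalent vertices, the attachments at its two legs cancel by AS. No division has been used.
\end{proof}

\subsection{The rational input}
We use three published facts, all over $\Q$. Our wheels form the space called $\mathfrak{tr}^{quad}_2$ in \cite{AT09}, with the empty word omitted.
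\begin{enumerate}
\item[(a)] The divergence is a cocycle. Equivalently, $u\mapsto D_u$ is a homomorphism of Lie algebras \cite[\S3]{AT12}.
\item[(b)] There is a tangential derivation $u=\sum_{k\ge1}\hbar^{k-1}u^{(k)}$, with $u^{(k)}$ raising degree by $k$, such that
\[
\partial_\hbar Z=u(Z),\qquad\partial_\hbar J=D_uJ .
\]
These are the Kashiwara--Vergne equations in their differential form \cite{KV}, \cite[\S2.3]{To}. They are solved in \cite{AM06}. For our wheels, the elementary \cite[Theorem 1]{AT09} suffices.
\item[(c)] If a tangential derivation $r$ satisfies $r(X+Y)=0$, then $\dv r=0$ \cite[Proposition 2]{AT09}.
\end{enumerate}

Call a tangential derivation \textbf{homogeneous} if it has the form $\sum_{k\ge1}\hbar^ks^{(k)}$, with $s^{(k)}$ rational and raising degree by $k$. These derivations form a pronilpotent Lie algebra.

\begin{prop}\label{rigid}
If $s$ is a homogeneous tangential derivation with $e^s(X+Y)=Z$, then
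\[
\exp(D_s)\,e^{\xi(X+Y)}=J\,e^{\xi(Z)} .
\]
\end{prop}
\begin{proof}
By (b), $\partial_\hbar(Je^{\xi(Z)})=D_u(Je^{\xi(Z)})$. Integrating from $\hbar=0$ and using (a), we obtain one homogeneous $s_0$ which satisfies both the hypothesis and the conclusion.

For any other $s$, write $e^s=e^{s_0}e^r$. Then $e^r$ fixes $X+Y$, so $r(X+Y)=0$. By (c), $D_r$ annihilates $e^{\xi(X+Y)}$. By (a), $\exp D_s=\exp D_{s_0}\exp D_r$, and the conclusion follows.
\end{proof}

\subsection{The construction of an integral deformation}
\begin{prop}\label{construct}
There are tangential derivations $u_1,u_2,\ldots$, with $u_k$ given by Lie polynomials of degree $k$ with integer coefficients, such that
\[
\lim_{k\to\infty}e^{c_ku_k}\cdots e^{c_1u_1}(X+Y)=Z .
\]
\end{prop}
\begin{proof}
Suppose $u_1,\ldots,u_{k-1}$ have been chosen so that
\[
Z'=e^{c_{k-1}u_{k-1}}\cdots e^{c_1u_1}(X+Y)
\]
agrees with $Z$ in degrees at most $k$. By Lemma \ref{mink}, each $e^{c_iu_i}$ has coefficients in $\M$. So the part of $Z'$ of degree $k+1$ is $c_k$ times an integral Lie polynomial. The same is true of $Z$, by Lemma \ref{bch}.

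Write the part of $Z-Z'$ of degree $k+1$ as $c_kP$. Right-normed brackets span the free Lie ring, so $P=[X,a]+[Y,b]$ for integral Lie polynomials $a,b$ of degree $k$. Let $u_k$ be the derivation given by $(a,b)$. Then $e^{c_ku_k}Z'$ agrees with $Z$ in degrees at most $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Define functions
\[
f_0=e^{\xi(X+Y)},\qquad f_k=\exp(c_kD_{u_k})f_{k-1}.
\]
Then
\[
f_k-f_{k-1}=\sum_{r\ge1}\frac{c_k^r}{r!}\,D_{u_k}\big(D_{u_k}^{\,r-1}f_{k-1}\big),
\]
and every coefficient $c_k^r/r!$ lies in $\M$. By Lemma \ref{sweep} and induction, each $f_k$ is integral and
\[
\langle v,w;f_k\rangle=\langle v,w;f_{k-1}\rangle .
\]
By (a) and Propositions \ref{rigid} and \ref{construct}, the $f_k$ converge to $Je^{\xi(Z)}$. Thus $(f_k)_I=(Je^{\xi(Z)})_I$ for $k\ge|I|$. This equality holds over $\Q[\hbar]$, hence in the free module $\PP_I\otimes\M$. Gluing it to $v$ and $w$ completes the proof.
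\end{proof}

\section{How the denominators disappear in a Lie algebra}

\subsection{Induced modules}
We need Duflo's theorem in its original, stronger form. The isomorphism is constructed from property (2) below in \cite[1.12.16 and \S\S10.3--10.4]{Dix}, and is identified with $\beta\circ j(\partial)$ in \cite{Du}.

\begin{duflo}
Let $\g$ be a finite-dimensional Lie algebra over an algebraically closed field $E$ of characteristic zero.
\begin{enumerate}
\item The map $\Duf:S(\g)^\g\to Z(U\g)$ is an algebra isomorphism.
\item Let $f\in\g^*$ be regular, meaning that its stabilizer has minimal dimension. Then $f$ has a solvable polarization $\bb$. For $b\in\bb$ put $\rho(b)=\frac12\tr_{\g/\bb}\ad b$. For every $v\in S(\g)^\g$, the element $\Duf(v)$ acts on the induced module
\[
U\g\otimes_{U\bb}E_{f+\rho}
\]
by the scalar $v(f)$.
\end{enumerate}
\end{duflo}

A polarization is a subalgebra which is maximal isotropic for the form $f([\cdot,\cdot])$. The regular elements form a non-empty Zariski open set, stable under scaling.

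\subsection{The proof of Theorem \ref{main2}}
Let $K$ be the fraction field of $R$. Choose an ordered basis $e_i$ of $\g$, and write $e^\alpha$ for the ordered monomials, which form a basis of $U\g$. Assume the hypothesis of part (1). Take $v\in S^n(\g)^\g$ and write
\[
z=\Duf(v)=\sum_\alpha z_\alpha e^\alpha,\qquad z_\alpha\in K .
\]
We claim that every $z_\alpha$ lies in $R$.

Suppose not. An integrally closed domain is the intersection of the valuation rings of $K$ which contain it. So there is a valuation $\nu$ on $K$ which is non-negative on $R$ and negative on some $z_\alpha$. Let $\Gamma$ be its value group.

\smallskip
\noindent\emph{Step 1: An infinitesimal parameter.}
Extend $\nu$ to $K(t)$, with values in the lexicographically ordered group $\Gamma\times\Z$, by
\[
\nu\Big(\sum a_it^i\Big)=\min_i\,(\nu(a_i),i).
\]
Extend it further to an algebraic closure $E$ of $K(t)$. Let $\OO\subset E$ be the valuation ring, $\mm$ its maximal ideal, and $\kappa$ its residue field, which is algebraically closed. Then $t\in\mm$, and
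\begin{equation}\label{small}
a\,t^m\in\mm\quad\text{for all }m\in\Z\text{ and all }a\in K\text{ with }\nu(a)>0 .
\end{equation}

Put $\lf=t\g_\OO$. This is a Lie subalgebra of $\g_E$ with basis $te_i$, and $[\lf,\lf]\subset t\lf$. Hence there is an isomorphism of algebras
\[
U\lf\otimes_\OO\kappa\cong S(\g_\kappa),\qquad te_i\mapsto\bar e_i .
\]

\smallskip
\noindent\emph{Step 2: The leading polar part.}
Among the coefficients $z_\alpha$ of least valuation, choose one for which $|\alpha|$ is largest. Call it $c$, and call this degree $d$. Then $\nu(c)<0$. Consider
\[
y=c^{-1}t^dz=\sum_\alpha\frac{z_\alpha}{c}\,t^{d-|\alpha|}\,(te)^\alpha .
\]
The coefficients with $|\alpha|>d$ lie in $\mm$, by (\ref{small}). Those with $|\alpha|<d$ lie in $\mm$, because $t$ does. Those with $|\alpha|=d$ lie in $\OO$, and one of them equals $1$. So $y\in U\lf$, and its reduction is a \textbf{non-zero} polynomial $s\in S^d(\g_\kappa)$.

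\smallskip
\noindent\emph{Step 3: A lattice in an induced module.}
Choose $\bar\eta\in\g_\kappa^*$ with $s(\bar\eta)\ne0$. Since $\mm$ is infinite, the lifts of $\bar\eta$ to $\g_\OO^*$ are Zariski dense in $\g_E^*$. So we can choose a regular lift $\eta$. Apply Duflo's theorem to $f=\eta/t$, obtaining $\bb$ and $\rho$.

Let $\bb_0=\bb\cap\g_\OO$. The quotient $\g_\OO/\bb_0$ is a finitely generated torsion-free module over a valuation ring, so it is free. Thus $\bb_0$ is a free direct summand of $\g_\OO$. Moreover
\[
\rho(\bb_0)\subset\OO .
\]
Indeed, if $[\g,\g]\subset2\g$ then the trace of $\ad b$ on $\g_\OO/\bb_0$ lies in $2\OO$, and if $\g$ is nilpotent then this trace is zero.

The character $f+\rho$ therefore takes the values $\eta(b)+t\rho(b)\in\OO$ on the elements $tb$ of $t\bb_0$. So we can form
\[
V=U\lf\otimes_{U(t\bb_0)}\OO_{f+\rho}.
\]
By the Poincar\'e--Birkhoff--Witt theorem, $V$ is free over $\OO$, and $V\otimes E$ is the module in Duflo's theorem. Its reduction is
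\[
V/\mm V=S(\g_\kappa)\big/\big(\bar b-\bar\eta(\bar b):b\in\bb_0\big).
\]

\smallskip
\noindent\emph{Step 4: The contradiction.}
By Duflo's theorem, $y$ acts on $V$ by the scalar
\[
c^{-1}t^d\,v(\eta/t)=c^{-1}t^{d-n}\,v(\eta).
\]
Here $v(\eta)\in\OO$ and $\nu(c^{-1})>0$, so the scalar lies in $\mm$ by (\ref{small}). Hence $s$ annihilates $V/\mm V$, which means that it lies in the ideal displayed above. Every element of that ideal vanishes at $\bar\eta$. This contradicts the choice of $\bar\eta$ and proves the claim.

\smallskip
It follows that $\Duf$ restricts to an injective homomorphism of algebras $S(\g)^\g\to Z(U\g)$. If $z'\in Z(U\g)$, then its principal symbol $v'$ lies in $S(\g)^\g$, and $z'-\Duf(v')$ is an element of $Z(U\g)$ of lower degree. Surjectivity follows by induction, and (1) is proved.

For (2), apply (1) to the Lie algebra $2\g$ and the invariant $2^nv$. It says that
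\[
2^nz=\sum_\alpha2^{n-|\alpha|}z_\alpha\,(2e)^\alpha
\]
lies in $U(2\g)$, as required. \qed

\begin{proof}[Proof of Corollary \ref{modp}]
Apply Theorem \ref{main2} over $\Z[1/2]$ and tensor with $F$. In each degree $S(\g)^\g$ is a direct summand of $S(\g)$, so $S(\g)^\g\otimes F$ embeds in $S(\g_F)$. The resulting homomorphism preserves principal symbols, and is therefore injective.
\end{proof}

\section{Which denominators are needed}\label{sharp}

\subsection{Diagrams need every prime}\label{sharpdiag}
We now prove Theorem \ref{main1}(3). Evaluation in $\mathfrak{gl}_n$, with the form $\tr(xy)$, sends each diagram without legs to a polynomial in $\Z[n]$ \cite{BN}. Evaluating in the trivial representation, which kills the diagrams with legs, gives a ring homomorphism
\[
\varepsilon:\A_\Q\to\Q[n]
\]
under which every diagram has integer coefficients.

The wheel $\omega_{2m}$ evaluates to the invariant polynomial $\tr(\ad x)^{2m}$. By Duflo's theorem, $\varepsilon(\Phi(\omega_{2m}))$ is the value of this polynomial at the half-sum of the positive roots:
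\[
\varepsilon(\Phi(\omega_{2m}))=\sum_{a,b=1}^n(a-b)^{2m}=\frac{n^{2m+2}}{(2m+1)(m+1)}+\text{lower terms}.
\]
For $m=1$ the leading coefficient is $1/6$, so the prime $2$ is needed as soon as there are two legs.

For odd $p$, take $2m=p-1$. The leading coefficient then has $p$-adic valuation $-1$, so $p$ is needed as soon as there are $p-1$ legs. By multiplicativity, the leading coefficient of $\varepsilon(\Phi(\omega_{p-1}^{\sqcup r}))$ has valuation $-r$. It comes from the part of $\Phi(\omega_{p-1}^{\sqcup r})$ without legs, which has order $r(p-1)$. \qed

This example also illustrates the difference between the two main theorems. The polynomial $\sum(a-b)^{2m}$ does not have integer coefficients, but it does take integer values.

\subsection{Lie algebras need the prime $2$}
Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$, and write $x_i=xt^i$ in $\mathfrak{sl}_2(\Q)[t]/t^3$. The elements
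\[
e_0,\ e_1,\ e_2,\ f_0,\ f_1,\ f_2,\quad k_0=h_0/2,\quad k_1=h_1/2,\quad h_2
\]
span a Lie ring $\g$ over $\Z$. It has the integral invariant
\[
v=\sum_{i+j=2}\big(e_if_j+\tfrac14h_ih_j\big)=e_0f_2+e_1f_1+e_2f_0+k_0h_2+k_1^2 .
\]
Each monomial of $v$ has a factor in the kernel of the Killing form. Therefore
\[
\Duf(v)=\beta(v)=z_0-\tfrac32h_2,
\]
where $z_0\in U\g$ is given by the same expression as $v$.

The Lie algebra $\g_\Q$ has zero centre, so a central element with principal symbol $v$ differs from $\Duf(v)$ by a scalar. None of these elements lies in $U\g$. Thus over $\Z$ no map at all can lift invariants to central elements with the same symbol.

Furthermore,
\[
2^k\Duf(v^k)=(2z_0-3h_2)^k\equiv h_2^k\pmod{2U\g}.
\]
Since $v^k$ has degree $2k$, the bound in Theorem \ref{main2}(2) is attained for every $k$.

\subsection{Characteristic zero is needed}
This is classical. Take $\mathfrak{sl}_2$ over an algebraically closed field of characteristic $p\ge5$. By \cite{RS,Ve}, the algebras $S(\g)^\g$ and $Z(U\g)$ are the coordinate rings of the hypersurfaces
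\[
C^p=H^2+4EF\qquad\text{and}\qquad C\,(C^{(p-1)/2}-1)^2=H^2+4EF .
\]
The first has one singular point and the second has $(p-1)/2$, so the algebras are not isomorphic.

\subsection{Being torsion-free is not enough}
Let $P$ be the polynomial ring over $\Z[1/2]$ in variables $\gamma_{ab}^c=-\gamma_{ba}^c$ and $v^{ab}=v^{ba}$, with indices in $\mathbb F_5$. For distinct $a,b,c,d$ put
\[
m(a,b,c,d)=v^{ab}\gamma_{ac}^d\gamma_{bd}^c .
\]
The only coincidences among these monomials are $m(a,b,c,d)=m(b,a,d,c)$.

Define a linear functional $\phi:P\to\Z[1/2]$ as follows. It vanishes on all other monomials, and it is invariant under the affine group of $\mathbb F_5$ acting on the indices. Its values on $m(0,1,c,d)$ are
\[
1\ \text{ for }(c,d)=(3,2),\,(4,3),\qquad-1\ \text{ for }(c,d)=(4,2),\qquad0\ \text{ otherwise}.
\]
These values are invariant under $(c,d)\mapsto(1-d,1-c)$, so $\phi$ is well defined. The ring
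\[
R=P/\{g:\phi(gP)=0\}
\]
is torsion-free and contains $1/2$, and $\phi$ descends to it.

We claim that over $R$ the $\gamma_{ab}^c$ define a Lie algebra of rank five, for which $v=\sum v^{ab}e_ae_b$ is invariant. Multiply the Jacobi identity and the invariance condition by arbitrary monomials and apply $\phi$. The only conditions that are not of the form $0=0$ are
\begin{align*}
\sum_x\phi\big(m(a,b,x,d)\big)&=\sum_x\phi\big(m(a,b,d,x)\big),\\
\sum_x\phi\big(m(x,b,c,d)\big)&=\sum_x\phi\big(m(x,d,c,b)\big),
\end{align*}
where $x$ runs over the two unused indices.

In the first condition we may take $(a,b)=(0,1)$. Both sides are then $0,1,0$ for $d=2,3,4$ respectively. In the second we may take $(b,d)=(0,1)$, and the condition says that the left side is unchanged by $c\mapsto1-c$. This substitution fixes $c=3$, and the left side equals $1$ for both $c=2$ and $c=4$. This proves the claim.

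Over $R\otimes\Q$ we have
\[
\Duf(v)=\sum v^{ab}e_ae_b+\frac1{24}\,Q,\qquad Q=\sum_{a,b,c,d}v^{ab}\gamma_{ac}^d\gamma_{bd}^c .
\]
But $\phi(Q)=20\,(1+1-1)=20$, so $Q\notin3R$. Hence $\Duf(v)$ is not integral.

\end{document}
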